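\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}

\begin{document}

\title[Belyi's theorem for affine curves]{Belyi's theorem for affine curves fails in positive transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Belyi's theorem, a smooth affine curve over $\overline\Q$ has a finite map to the affine line with at most two critical values. Over a field of transcendence degree $d$ one might expect $d+2$ critical values to suffice. We show that no bound in terms of $d$ exists, already over $\Q(t)$. In positive genus the expected bound fails for every topological type except the once-punctured torus. The obstruction is a distance in the dual graph of a stable reduction. It also applies to maps from projective curves that have a fibre of bounded cardinality. Finally, we determine which metric trees arise from polynomials with a given number of critical values.
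\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $X$ be a smooth connected affine curve over an algebraically closed field of characteristic $0$, and let $A\subset X$ be a finite set. The \textit{type} of $(X,A)$ is $(g,s,n)$, where $g$ is the genus, $s\geq 1$ is the number of punctures, and $n=|A|$. The \textit{special values} of a finite morphism $f\colon X\to\A^1$ are its critical values together with the points of $f(A)$. Put
\[
\beta(X,A)=\min_f\ \#\{\text{special values of }f\},\qquad \beta(X)=\beta(X,\emptyset).
\]
Two special values can be moved to $0$ and $1$, and a cover of given degree is determined by its branch points up to finitely many choices. A pair with $\beta(X,A)\leq d+2$ is therefore defined over a field of transcendence degree at most $d$ over $\Q$. For $d=0$ the converse holds. Indeed, Belyi's argument \cite{Bel} shows that any finite subset of $\overline\Q$ is sent into $\{0,1\}$ by a nonconstant polynomial with critical values in $\{0,1\}$.

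This leads to three questions.
\begin{enumerate}[(A)]
\item If $(X,A)$ is defined over a field of transcendence degree $d$, is $\beta(X,A)\leq d+2$? Is $\beta(X,A)$ at least bounded in terms of $d$?
\item Is there such a bound if only the projective curve is given, and we may choose a bounded number of punctures freely?
\item Which degenerations do covers with a given number of branch points have?
\end{enumerate}

Both parts of Question (A) have a negative answer. Below, $t$ is transcendental over $\Q$, and maps may be defined over any algebraically closed extension of $\Q(t)$. Set
\[
A_n=\{0,1,t,\ldots,t^{n-2}\},\qquad X_g\colon\ y^2=x\prod_{j=0}^{2g-1}(x-t^j).
\]

\begin{mainthm}\label{thm:I}
For $n\geq3$ and $g\geq1$ we have $\beta(\A^1,A_n)=n$ and $\beta(X_g)=2g+1$.
\end{mainthm}

Thus no polynomial does better on $A_n$ than the identity, exactly as if the $n$ points were algebraically independent. The failure is not confined to these types.

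\begin{mainthm}\label{thm:II}
Let $g\geq1$. The bound $\beta(X,A)\leq3$ holds for all pairs of type $(g,s,n)$ over $\overline{\Q(t)}$ if and only if $(g,s,n)=(1,1,0)$. In genus $0$ it fails for all but finitely many types.
\end{mainthm}

The next result gives a negative answer to Question (B).

\begin{mainthm}\label{thm:III}
Let $C_g$ be the smooth completion of $X_g$, with $g\geq2$. If a nonconstant map $C_g\to\P^1$ has $r$ branch points, then each of its fibres has at least $2g/(2r-5)$ distinct points. In particular, a map with a totally ramified point has at least $g+3$ branch points.
\end{mainthm}

For Question (C) we work over the field $\K$ of complex Puiseux series. The \textit{depth} of a tree with a distinguished leg is the largest number of edges on a path starting at the vertex that carries this leg.

\begin{mainthm}\label{thm:IV}
Let $G$ be a stable tropical curve with rational edge lengths.
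\begin{enumerate}[(1)]
\item Suppose that $G$ has genus $0$ and a distinguished leg $\infty$, and let $k\geq2$. Then $G$ is the tropicalization of $(\P^1,A\cup\{\infty\})$ for some $A\subset\K$ with $\beta(\A^1,A)\leq k$ if and only if its depth is at most $k-2$.
\item In any genus, $G$ is the tropicalization of a pointed curve $(C,A)$ with a nonconstant map $\varphi\colon C\to\P^1$ whose branch points, together with $\varphi(A)$, lie in a set of four points.
\end{enumerate}
\end{mainthm}

\subsection{Context and motivation}
Belyi's theorem says that every curve over $\overline\Q$ is birational to an \'etale cover of $M_{0,4}$. Braungardt \cite{Bra} asked whether every variety over $\overline\Q$ is birational to an \'etale cover of some $M_{g,n}$; see also the survey \cite{SV}. A relative version is a folklore question: does every projective curve over an algebraically closed field of transcendence degree $d$ over $\Q$ have a map to $\P^1$ with at most $d+3$ branch points? In moduli terms, this asks whether every $d$-dimensional subvariety of $M_g$ defined over $\overline\Q$ is dominated by a Hurwitz space of dimension $d$.

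The closest earlier result that we know is positive. Diaz, Donagi and Harbater \cite{DDH} showed that every curve over $\overline\Q$ is birational to a Hurwitz space. Their theorem concerns the base of a family, and does not prescribe the family itself. In transcendence degree $0$, the projective, affine and polynomial forms of Belyi's theorem all come from one proof. Our results show that the last two forms do not extend to families. In particular, the projective question cannot be solved by Belyi's original strategy of starting from a function of degree bounded independently of the genus, such as the hyperelliptic map, and composing it with polynomials.

The tools are standard. We use the admissible covers of Harris and Mumford \cite{HM}, see also \cite{ACV}. The induced maps of dual graphs are studied by Amini, Baker, Brugall\'e and Rabinoff \cite{ABBR}, and by Cavalieri, Markwig and Ranganathan \cite{CMR}. Related maps of trees appear in complex dynamics, in work of DeMarco and McMullen \cite{DM} and of Ramadas \cite{Ram}. Our contribution is to observe that these maps bound a quantity on which the transcendence degree places no restriction.

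\begin{remark}
We do not settle the projective question when no condition is imposed on the fibres, nor Braungardt's question. By Theorem~\ref{thm:IV}(2), the tropicalization at a single place cannot by itself produce a counterexample to the projective question for $d=1$.
\end{remark}

\subsection{Outline}
Section~\ref{sec:graphs} recalls admissible covers and proves the basic estimate, Theorem~\ref{thm:dense}. In Section~\ref{sec:examples} we deduce Theorems~\ref{thm:I}, \ref{thm:II} and~\ref{thm:III}, and show by an example that the estimate is sharp. Section~\ref{sec:realize} contains the constructions for Theorem~\ref{thm:IV}.

\section{Covers of the line and their dual graphs}\label{sec:graphs}

Let $\K=\bigcup_{m\geq1}\C((t^{1/m}))$, with the valuation $v$ normalized by $v(t)=1$. This field is algebraically closed, of infinite transcendence degree over $\Q(t)$. Hence every extension of $\Q(t)$ of finite transcendence degree embeds in $\K$, and the embedding may be prescribed on $\overline{\Q(t)}$. A map of curves involves only finitely many coefficients. It is therefore enough to prove our lower bounds for maps defined over $\K$.

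\subsection{Stable reduction and admissible covers}

\subsubsection{Dual graphs}
Let $C$ be a smooth projective curve of genus $g$ over $\K$, and let $A\subset C$ be finite with $2g-2+|A|>0$. We call such a pair \textit{stable}. A nodal model of $C$ in which the points of $A$ specialize to distinct smooth points has a dual graph. It has a vertex for each component of the special fibre, weighted by its geometric genus, a leg for each point of $A$, and an edge for each node. A node with local equation $xy=\tau$ gives an edge of length $v(\tau)$.

The \textit{tropicalization} of $(C,A)$ is the dual graph of the stable model. It is a \textit{stable tropical curve}: each vertex $u$ satisfies $2g_u-2+\operatorname{val}(u)>0$, where the valence counts legs. It is obtained from the dual graph of any other such model by repeating the following moves at vertices of genus $0$.
\begin{itemize}
\item Delete a vertex of valence $1$ together with its edge.
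\item At a vertex with one edge and one leg, delete the vertex and the edge, and move the leg to the neighbouring vertex.
\item At a vertex with two edges and no leg, fuse the edges and add their lengths.
\end{itemize}

\subsubsection{Admissible covers}
Let $P$ be a stable marked rational curve over $\C$. A finite map $D\to P$ from a connected nodal curve is an \textit{admissible cover} if the nodes of $D$ are exactly the points over the nodes of $P$, the map is \'etale away from the nodes and marks of $P$, and the two branches at each node of $D$ have the same ramification index. We use the properness and the local structure of the space of admissible covers, \cite[Section~4]{HM} and \cite{ACV}, in the following form.

\begin{enumerate}[(H1)]
\item Let $\varphi\colon C\to\P^1$ be a finite map of smooth connected curves over $\K$, \'etale outside a finite set $B$ with $|B|\geq3$. Then $\varphi$ extends to a map from a nodal model of $(C,\varphi^{-1}(B))$ to the stable model of $(\P^1,B)$, whose special fibre is an admissible cover. A node of ramification index $m$ over a node of length $L$ has length $L/m$.
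\item Every admissible cover over $\C$ is the special fibre of such a map. The lengths of the nodes of the target can be any prescribed positive rational numbers.
\end{enumerate}

\subsection{The position of a fibre in the dual graph}

\begin{defn}
For a tropical curve $G$, let $G^\circ$ be the graph obtained by inserting one new vertex in each loop. The \textit{distance} between two vertices of $G^\circ$ is the least number of edges on a path joining them. Edge lengths play no role in it.
\end{defn}

\begin{theorem}\label{thm:dense}
Let $(C,A)$ be a stable pair over $\K$ with tropicalization $G$. Let $\varphi\colon C\to\P^1$ be nonconstant, and let $B$ be a set of $r\geq3$ points containing $\varphi(A)$ and all branch points. For each $b\in B$ there is a map
\[
\sigma\colon\varphi^{-1}(b)\longrightarrow V(G^\circ)
\]
with the following properties.
\begin{enumerate}[(i)]
\item If $a\in A\cap\varphi^{-1}(b)$, then $\sigma(a)$ is the vertex carrying the leg $a$.
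\item Every vertex of $G^\circ$ is at distance at most $r-3$ from the image of $\sigma$.
\end{enumerate}
\end{theorem}

The degree of $\varphi$ does not appear in the statement. We illustrate the mechanism in the smallest case before giving the proof.

\begin{ex}
Let $\varphi$ be a polynomial with three special values, so that $r=4$. The stable model of the target has at most two components. Since $\infty$ has one preimage, exactly one component of the source lies over the component containing $\infty$. Every other component of the source meets this one, so the dual graph is a star. On the other hand, the tropicalization of $(\P^1;\infty,1,t,t^2,0)$ is the chain
\[
\{\infty,1\}\ \text{---}\ \{t\}\ \text{---}\ \{t^2,0\},
\]
which has depth $2$. So $\{0,1,t,t^2\}$ requires four special values.
\end{ex}

In the situation of Theorem~\ref{thm:dense}, apply (H1), and let $\Gamma\to T$ be the resulting map of dual graphs. It sends vertices to vertices, edges to edges and legs to legs. The graph $T$ is a stable tree with $r$ legs, so it has at most $r-3$ edges.

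\begin{lemma}\label{lem:lift}
Every vertex of $\Gamma$ is joined by a path with at most $r-3$ edges to a vertex carrying a point of $\varphi^{-1}(b)$.
\end{lemma}

\begin{proof}
Let $u$ be a vertex of $\Gamma$ over a vertex $w$ of $T$. An admissible cover is finite, so the component $u$ maps onto the component $w$. Hence every edge or leg at $w$ has a lift at $u$. Starting from $u$, lift one edge at a time the path from $w$ to the vertex carrying $b$, and then lift the leg $b$.
\end{proof}

\begin{lemma}\label{lem:contract}
There is a surjection $c\colon V(\Gamma)\to V(G^\circ)$ that sends adjacent vertices to adjacent or equal vertices. For each $a\in A$, it sends the vertex carrying $a$ in $\Gamma$ to the vertex carrying $a$ in $G$.
\end{lemma}

\begin{proof}
We have $A\subset\varphi^{-1}(B)$. So $G$ is obtained from $\Gamma$ by erasing the legs outside $A$ and applying the three moves above. Reversing these moves, we see that $\Gamma$ consists of a subdivision $\Gamma_0$ of $G$ with trees attached at its vertices. A leg $a\in A$ lies at the vertex of $G$ that carries it, or on a tree attached there.

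The tree $T$ has no loops, so neither has $\Gamma$. Each loop of $G$ is therefore subdivided at least once, and we may regard $\Gamma_0$ as a subdivision of $G^\circ$.

Choose an endpoint of each edge of $G^\circ$. On $\Gamma_0$, let $c$ fix the vertices of $G^\circ$ and send the vertices inside an edge to its chosen endpoint. Extend $c$ to be constant on each attached tree. Two adjacent vertices of $\Gamma_0$ lie on a common edge of $G^\circ$, so their images are endpoints of that edge. The remaining assertions are immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
For $p\in\varphi^{-1}(b)$, let $\sigma(p)$ be the image under $c$ of the vertex of $\Gamma$ carrying $p$. Lemma~\ref{lem:contract} gives (i). For (ii), write a given vertex of $G^\circ$ as $c(u)$, and apply $c$ to the path from $u$ provided by Lemma~\ref{lem:lift}.
\end{proof}

\begin{corollary}\label{cor:affine}
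Let $X=C\setminus S$ be an affine curve over $\K$, and let $A\subset X$ be finite. Suppose that $(C,A\cup S)$ is stable, with tropicalization $G$. If some vertex of $G^\circ$ is at distance at least $h\geq1$ from every vertex carrying a point of $S$, then $\beta(X,A)\geq h+2$.
\end{corollary}

\begin{proof}
A finite map $X\to\A^1$ extends to $\varphi\colon C\to\P^1$ with $\varphi^{-1}(\infty)=S$. Suppose that it has at most $h+1$ special values. Choose a set $B$ of $h+2$ points containing them and $\infty$. By Theorem~\ref{thm:dense}, with $b=\infty$, every vertex is within distance $h-1$ of a vertex carrying a point of $S$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:projective}
Let $C$ be a smooth projective curve of genus at least $2$ over $\K$, with tropicalization $G$, and let $\delta$ be the diameter of $G^\circ$. If $\varphi\colon C\to\P^1$ has $r$ branch points and a fibre with $s$ distinct points, then
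\[
s\,(2r-5)\geq\delta+1.
\]
\end{corollary}

\begin{proof}
The Riemann--Hurwitz formula gives $r\geq3$. Unramified fibres have the most points, so we may assume that the fibre lies over a branch point. By Theorem~\ref{thm:dense}, the vertices of $G^\circ$ are covered by $s$ balls of radius $r-3$. Take a shortest path between two vertices at distance $\delta$. Two vertices of one ball are at distance at most $2r-6$, so each ball contains at most $2r-5$ of the $\delta+1$ vertices of this path.
\end{proof}

\section{Counterexamples in transcendence degree one}\label{sec:examples}

\subsection{Polynomials and hyperelliptic curves}
We have $v(t^i-t^j)=\min(i,j)$ for $i\neq j$. The tropicalization of $(\P^1,A_n\cup\{\infty\})$ is therefore a chain with vertices $w_0,\ldots,w_{n-2}$. The leg $t^j$ is at $w_j$, the leg $\infty$ is at $w_0$, and the leg $0$ is at $w_{n-2}$. Denote this tree by $T_n$.

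\begin{lemma}\label{lem:chain}
Let $p$ be the unique point of $C_g\setminus X_g$. Let $G$ be the tropicalization of $(C_g,\{p\})$ with $g\geq1$, or of $C_g$ with $g\geq2$. Then $G^\circ$ is a chain with vertices $u_0,\ldots,u_{2g-1}$, in which $u_j$ and $u_{j+1}$ are joined by two edges for even $j$ and by one edge for odd $j$. In the first case, the leg $p$ is at $u_0$.
\end{lemma}

\begin{proof}
Apply (H1) to the double cover $x\colon C_g\to\P^1$. Its branch set is $A_{2g+1}\cup\{\infty\}$, so the target tree is $T_{2g+1}$. A double cover of a component has an even number of branch points. It follows that the cover is ramified over a node if and only if the node has an odd number of legs on each side.

The edge $w_jw_{j+1}$ has $j+2$ legs on the side of $w_0$. So it has two preimages for even $j$ and one for odd $j$. Each $w_j$ is trivalent and carries a leg, so the cover of this component has exactly two branch points. Thus a single rational component $u_j$ lies over $w_j$, and $p$ lies on $u_0$.

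Now erase all legs, or all legs except $p$. The vertices $u_1,\ldots,u_{2g-2}$ remain trivalent. An end vertex without legs has two edges to the same neighbour, and stabilization fuses them into a loop. Passing from $G$ to $G^\circ$ restores this vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
The vertex $w_{n-2}$ of $T_n$ is at distance $n-2$ from the vertex carrying $\infty$. Corollary~\ref{cor:affine} gives $\beta(\A^1,A_n)\geq n$, and the identity attains this value. In Lemma~\ref{lem:chain}, the vertex $u_{2g-1}$ is at distance $2g-1$ from the vertex carrying $p$. Hence $\beta(X_g)\geq2g+1$, and the function $x$ attains this value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:III}]
By Lemma~\ref{lem:chain}, the graph $G^\circ$ of $C_g$ has diameter $2g-1$. Corollary~\ref{cor:projective} gives $s(2r-5)\geq2g$ for any fibre with $s$ points. For $s=1$ we get $r\geq g+3$, since $r$ is an integer.
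\end{proof}

\begin{remark}
The first half of Theorem~\ref{thm:I} can be checked directly. Let $f\in\K[z]$ be nonconstant with $f(0)=0$. For $0\leq j\leq n-2$, let $\lambda_j$ be the least valuation of a coefficient of $f(t^jz)$. These numbers are strictly increasing. Let $f_j\in\C[z]$ be the reduction of $t^{-\lambda_j}f(t^jz)$.

If $f_j$ is a monomial, then $f(t^j)$ has valuation $\lambda_j$. Otherwise $f_j$ has two distinct roots, and hence a nonzero critical value. Since $f_j'\neq0$, the corresponding critical point lifts to $\K$, and $f$ has a critical value of valuation $\lambda_j$. Together with $0$, this gives $n$ distinct special values.
\end{remark}

\subsection{Other topological types}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
A curve of type $(1,1,0)$ has a Weierstrass equation, and the coordinate $x$ has three critical values.

Every stable graph is the combinatorial type of the tropicalization of a pointed curve over $\overline{\Q(t)}\subset\K$. To see this, take a $\over'line\Q$-point of the corresponding stratum of the moduli stack of stable curves. In an \'etale chart, choose an irreducible curve over $\overline\Q$ through this point that meets the locus of smooth curves. Normalize it, and let $t$ be a local parameter over the chosen point. The generic fibre is the required pointed curve.

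By Corollary~\ref{cor:affine}, it now suffices to find a stable graph $G$ of genus $g$, with $s$ legs called punctures and $n$ legs called marks, such that some vertex of $G^\circ$ is at distance at least $2$ from all vertices carrying punctures.

Suppose that $g\geq1$. Put all legs on a vertex of genus $g-1$, and join it by one edge to a vertex of genus $0$ with a loop. This graph is stable when $2g+s+n>3$, which excludes only $(1,1,0)$. The vertex inserted in the loop is at distance $2$ from the punctures.

Suppose that $g=0$, $n\geq3$ and $s+n\geq5$. Take a chain of three vertices. Put two marks on the last vertex, one mark on the middle vertex, and all other legs on the first. The last vertex is at distance $2$ from the punctures.

Finally, suppose that $g=0$, $n\leq2$ and $s\geq4(3-n)$. Take a central vertex with the $n$ marks and $3-n$ neighbours. Give each neighbour two further neighbours. Distribute the punctures among these $2(3-n)$ outer vertices, with at least two on each. The central vertex is at distance $2$ from the punctures. Only finitely many types of genus $0$ remain.
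\end{proof}

\subsection{Extended example: a sharp case of the projective bound}
For $g\geq2$, let $C$ be the completion of
\[
y^2=x\prod_{j=1}^{g}(x^2-1-t^j).
\]
The function $x^2$ has degree $4$ and is totally ramified over $\infty$. Its $g+2$ branch points are $0$, $\infty$ and the numbers $1+t^j$. We claim that no map with a totally ramified point has fewer.

The tree of the branch points of $x$ is a chain with $2g-1$ vertices. Its middle vertex carries $0$ and $\infty$. On the two sides are chains of $g-1$ vertices, carrying the points $\sqrt{1+t^j}$ and $-\sqrt{1+t^j}$ respectively. Every vertex carries a leg, so it has one preimage in the double cover.

The component over the middle vertex has genus $0$ and four nodes if $g$ is even. It has genus $1$ and two nodes if $g$ is odd. In both cases it survives stabilization. The other vertices behave as in Lemma~\ref{lem:chain}. Thus $G^\circ$ has diameter $2g-2$, and Corollary~\ref{cor:projective} with $s=1$ gives $r\geq g+2$. For the map $x^2$ the inequality of the corollary is an equality.

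\section{Realizing tropical curves by covers with few branch points}\label{sec:realize}

We build admissible covers by gluing three-point covers. A similar use of dessins to describe boundary points of origami curves is due to Herrlich and Schmith\"usen \cite{HS}.

Recall that a \textit{dessin} is a connected bipartite graph in a closed oriented surface, all of whose faces are discs. It determines a cover of $\P^1$ branched only over $0$, $1$ and $\infty$. The black and white vertices are the points over $0$ and $1$, and their valences are the ramification indices. A face with $2m$ sides gives a pole of order $m$. In particular, plane trees give polynomials. See \cite[Chapters~1 and~2]{LZ}.

\subsection{Polynomials}

\begin{lemma}\label{lem:shabat}
For positive integers $\mu_1,\ldots,\mu_q$, there is a complex polynomial with critical values in $\{0,1\}$ whose zeros have multiplicities exactly $\mu_1,\ldots,\mu_q$.
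\end{lemma}

\begin{proof}
Join one white vertex to $q$ black vertices, and attach $\mu_i-1$ white leaves to the $i$th black vertex. This plane tree gives the polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IV}(1)]
Necessity follows from Corollary~\ref{cor:affine}. Conversely, let $G$ have depth $h$. We construct a polynomial with at most $h+2$ special values.

The target is a chain of projective lines $P_0,\ldots,P_h$, with $0\in P_{j-1}$ glued to $\infty\in P_j$. Mark $\infty\in P_0$, the point $1$ on each component, and $0\in P_h$. This is a stable curve with $h+3$ marks.

Root $G$ at the vertex carrying $\infty$. For a vertex $u$, let $n_u$ be the number of its legs other than $\infty$. If $u$ is not the root, let $\ell_u$ be the length of the edge to its parent. Choose positive rational numbers $L_h,L_{h-1},\ldots,L_1$, in this order, such that for each $u$ at distance $j\geq1$ from the root, the number $m_u=L_j/\ell_u$ is an integer satisfying
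\[
m_u\geq n_u+\sum_{u'\text{ a child of }u}m_{u'}.
\]
This is possible because the lengths are rational and the right side depends only on earlier choices. For the root, choose any integer $m_u$ satisfying the same inequality.

For a vertex $u$ at distance $j$ from the root, Lemma~\ref{lem:shabat} gives a polynomial $D_u\cong\P^1\to P_j$ of degree $m_u$, with critical values in $\{0,1\}$. We choose it to have a zero of multiplicity $m_{u'}$ for each child $u'$, and simple zeros otherwise. Glue $\infty\in D_{u'}$ to the zero assigned to $u'$. If $j<h$, attach at each remaining zero a copy of $P_{j+1}\cup\cdots\cup P_h$, mapping isomorphically onto this part of the target.

The ramification indices agree at every node, so this is an admissible cover. There are at least $n_u$ remaining zeros on $D_u$. Select $n_u$ of them, and mark the point over $0\in P_h$ on each of the corresponding copies. If $j=h$, mark the selected zeros themselves.

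Smooth the cover by (H2), giving the node between $P_{j-1}$ and $P_j$ length $L_j$. The special fibre of the source is a tree of rational curves with one point over the mark $\infty$. The generic fibre is therefore a polynomial. Let $A$ consist of the points over the marks of the target that specialize to the points just chosen. Then $\beta(\A^1,A)\leq h+2$.

When we stabilize with respect to $A\cup\{\infty\}$, the attached copies disappear and leave $n_u$ legs at $u$. The components $D_u$ survive because $G$ is stable. The edge above a vertex $u$ at distance $j$ from the root has length $L_j/m_u=\ell_u$. The tropicalization is thus $G$.
\end{proof}

\subsection{Covers with four branch points}

\begin{proof}[Proof of Theorem~\ref{thm:IV}(2)]
The target consists of two lines $P$ and $P'$ glued at $\infty$, with $0$ and $1$ marked on each. Choose a positive rational number $L$ such that $m_e=2L/\ell_e$ is an integer for every edge $e$ of $G$, where $\ell_e$ is its length.

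For each vertex $u$, start with any dessin of genus $g_u$. For each half-edge at $u$, belonging to an edge $e$, attach inside a face a bicoloured polygon with $2m_e$ sides that meets the existing graph in one black vertex. Keep the interiors of these polygons disjoint. Add pendant edges outside them until there are at least as many vertices as legs at $u$. The result is again a dessin. It defines a cover $D_u\to P$ of genus $g_u$, with a distinguished pole of order $m_e$ for each half-edge. Mark a different point over $\{0,1\}$ for each leg at $u$.

For each edge $e$, a polygon with $2m_e$ sides on the sphere defines a cover $D_e\to P'$ with exactly two poles, both of order $m_e$. Glue them to the two distinguished poles belonging to $e$. At every other pole of a component $D_u$, say of order $m$, attach a line mapping to $P'$ by $z\mapsto z^m$. This gives an admissible cover.

Smooth it by (H2), giving the node of the target length $L$. Let $A$ consist of the points over the four marks that specialize to the points just chosen. Stabilization removes the last family of lines and fuses the two edges at each $D_e$. The fused edge has length $2L/m_e=\ell_e$. The components $D_u$ survive, so the tropicalization of $(C,A)$ is $G$.
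\end{proof}

\begin{thebibliography}{ABBR}

\bibitem[ABBR]{ABBR} O. Amini, M. Baker, E. Brugall\'e and J. Rabinoff, \textit{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. 2 (2015).

\bibitem[ACV]{ACV} D. Abramovich, A. Corti and A. Vistoli, \textit{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).

\bibitem[Bel]{Bel} G. V. Belyi, \textit{On Galois extensions of a maximal cyclotomic field}, Math. USSR Izv. 14 (1980), 247--256.

\bibitem[Bra]{Bra} V. Braungardt, \textit{Covers of moduli surfaces}, Compos. Math. 140 (2004).

\bibitem[CMR]{CMR} R. Cavalieri, H. Markwig and D. Ranganathan, \textit{Tropicalizing the space of admissible covers}, Math. Ann. 364 (2016).

\bibitem[DDH]{DDH} S. Diaz, R. Donagi and D. Harbater, \textit{Every curve is a Hurwitz space}, Duke Math. J. 59 (1989).

\bibitem[DM]{DM} L. DeMarco and C. McMullen, \textit{Trees and the dynamics of polynomials}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

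\bibitem[HM]{HM} J. Harris and D. Mumford, \textit{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem[HS]{HS} F. Herrlich and G. Schmith\"usen, \textit{Dessins d'enfants and origami curves}, in Handbook of Teichm\"uller Theory, Vol. II, European Mathematical Society, 2009.

\bibitem[LZ]{LZ} S. Lando and A. Zvonkin, \textit{Graphs on Surfaces and Their Applications}, Springer, 2004.

\bibitem[Ram]{Ram} R. Ramadas, \textit{Thurston obstructions and tropical geometry}, arXiv:2402.14421.

\bibitem[SV]{SV} J. Sijsling and J. Voight, \textit{On computing Belyi maps}, Publ. Math. Besan\c con (2014), no. 1, 73--131.

\end{thebibliography}

\end{document}
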